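\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\csdsdepth}{c$^*$d$^*$-depth}
\DeclareMathOperator{\csdsd}{c^*d^*d}
\DeclareMathOperator{\cdd}{cdd}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\rnk}{r}
\DeclareMathOperator{\cl}{cl}

\title{Contraction$^*$-Deletion$^*$-Depth of Matrices and Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Seven of the eight recursive depth measures studied by Balabán, Hliněný, Jedelský and Pekárková are known to take the same value on a matrix and on the matroid it represents. We treat the eighth, the \csdsdepth, and answer both of their questions about its matrix version. Over every field, the \csdsdepth{} of a matrix is less than twice that of its matroid. The two values need not be equal: over all but finitely many fields, two representations of one matroid can have different depths, and over every infinite field their ratio can be arbitrarily close to $3/2$. Finally, we prove that every matroid of branch-depth $k$ is a minor of a matroid of contraction-deletion-depth $O(k^2\log k)$. This removes the assumption of representability from a theorem of Briański, Kráľ and Pekárková, as they conjectured.
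\end{abstract}

\section{Introduction}

The tree-depth of a graph counts the rounds needed to destroy the graph when one vertex may be removed from each component in each round. Matroids offer several choices for what a round should do, and so they have several analogues of tree-depth. DeVos, Kwon and Oum~\cite{DKO} studied the measures given by deleting or contracting an element, and introduced branch-depth. Kardoš, Kráľ, Liebenau and Mach~\cite{KKLM} introduced what is now called contraction$^*$-depth. Matrix versions of these notions describe how small the tree-depth of an integer program can be made by row operations~\cite{CCKKP,BKKPS}.

Balabán, Hliněný, Jedelský and Pekárková~\cite{BHJP} placed the recursive measures in a single family of eight. The four unstarred or starred operations of this family are contraction, deletion, elementary projection (c$^*$) and elementary lift (d$^*$). A matroid may have projections and lifts that cannot be performed on a given representation, so each starred measure has a matrix version which could exceed the matroid version. One of the main theorems of~\cite{BHJP} is that this does not happen for four of the five starred measures. The remaining one is the \csdsdepth, which allows both projections and lifts. It is the smallest measure of the family, and it is functionally equivalent to branch-depth by a result of Briański, Hliněný, Kráľ and Pekárková~\cite{BHKP}. The final problem of~\cite{BHJP} asks whether its two versions are equal, or at least functionally related.

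A second theme of the area is that starred measures are closures of unstarred ones. For contraction$^*$-depth this was shown by Briański, Kráľ and Lamaison~\cite{BKL}. Briański, Kráľ and Pekárková~\cite{BKP} proved that a representable matroid of small branch-depth is a minor of a matroid of small contraction-deletion-depth, and conjectured the same for all matroids. This question is also recorded as open in~\cite{BHJP}.

We show that the matrix and matroid versions of \csdsdepth{} differ by a factor less than two, and that they can differ by a factor arbitrarily close to $3/2$. The largest possible difference is therefore linear in the depth. We also prove the closure conjecture of~\cite{BKP}.

\section{Basic terminology and notation}\label{sec:terms}

\subsection{Matroids}

Our reference for matroids is Oxley~\cite{Oxley}. For a matroid $M$ on $E$ and $X\subseteq E$, we write $M|X$ for the restriction to $X$ and $M.X=M/(E-X)$ for the contraction onto $X$. The \emph{connectivity function} is
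\[
\lambda_M(X)=\rnk_M(X)+\rnk_M(E-X)-\rnk(M)=\rnk(M|X)-\rnk(M.X).
\]
It is invariant under duality and does not increase in minors. We have $\lambda_M(X)=0$ if and only if $M=M|X\oplus M|(E-X)$.

Two matroids are \emph{adjacent} if they are $N\setminus f$ and $N/f$ for some matroid $N$ and some element $f$ that is neither a loop nor a coloop of $N$. In the language of~\cite{BHJP}, the second is a c$^*$-transformation of the first, and the first is a d$^*$-transformation of the second.

\subsection{Matrices}

Let $\A$ be a matrix over a field $\FF$ with columns indexed by $E$, and let $U\subseteq\FF^E$ be its row space. Everything we consider depends on $U$ only, and we write $M(U)=M(\A)$ for the column matroid. The space $U|X$ is the projection of $U$ to the coordinates in $X$. The space $U.X\subseteq\FF^X$ consists of the vectors of $U$ that vanish outside $X$. These spaces represent $M(U)|X$ and $M(U).X$, and the \emph{minors} of $U$ are obtained by repeating the two operations. The space $U$ is the direct sum of its restrictions to the components of $M(U)$, which we call the \emph{components} of $U$.

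Two subspaces of $\FF^E$ are \emph{adjacent} if one is a hyperplane of the other. Passing to a hyperplane amounts to adding a column to $\A$ and contracting it. The reverse step amounts to adding a row. These are the two starred matrix operations of~\cite{BHJP}. Adjacent subspaces represent adjacent matroids. The \emph{distance} of two subspaces is the least number of steps between adjacent subspaces that lead from one to the other.

\subsection{Depth measures}

\begin{definition}[\cite{BHJP}]\label{def:depth}
Let $K$ be a matroid or a subspace of $\FF^E$. Its \emph{\csdsdepth} $\csdsd(K)$ is
\begin{enumerate}[(I)]
\item $1$, if the ground set has at most one element;
\item the largest \csdsdepth{} of a component, if $K$ is disconnected;
\item $1+\min\{\csdsd(K'): K'\text{ is adjacent to }K\}$ otherwise.
\end{enumerate}
The \csdsdepth{} of a matrix is that of its row space. The \emph{cd-depth} (contraction-deletion-depth) $\cdd(K)$ of a matroid is given by the same recursion, with $K'$ ranging over the matroids $K/e$ and $K\setminus e$ for $e\in E(K)$.
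\end{definition}

It is convenient to count only the operations, so we put $t(K)=\csdsd(K)-1$. If $K$ has at least two elements, then following optimal choices in (III) gives a sequence $K=K_0,\dots,K_\ell$, with $\ell\ge0$, in which consecutive members are adjacent, $K_\ell$ is disconnected, and $t(K_\ell)=t(K)-\ell$. We call it an \emph{optimal sequence} for $K$.

\begin{definition}[\cite{DKO}]\label{def:bd}
The \emph{branch-depth} $\bd(M)$ of a matroid with at least two elements is the least $k$ for which there is a tree $T$ with the following properties. It has an inner node and radius at most $k$, and its leaves are the elements of $M$. For every inner node $v$, each union $X$ of leaf sets of components of $T-v$ satisfies $\lambda_M(X)\le k$. Matroids with fewer than two elements have branch-depth $0$.
\end{definition}

\section{Technical overview}\label{sec:overview}

\paragraph{Matrices versus matroids.}
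By \cite[Theorem~3.3]{BHJP}, a matrix and its matroid have the same c$^*$-, d$^*$-, c$^*$d- and cd$^*$-depth. Our first result covers the missing measure.

\begin{theorem}\label{thm:upper}
Let $\A$ be a matrix over any field and let $M=M(\A)$. Then
\[
\csdsd(M)\ \le\ \csdsd(\A)\ \le\ \max\{1,\ 2\csdsd(M)-2\}.
\]
\end{theorem}

No bound is stated in~\cite{BHJP}. An exponential one can be extracted from the proof in~\cite{BKP}, which works with a fixed representation. According to~\cite{BHJP}, the manuscript~\cite{BHKP} proves $\bd(M)\le\csdsd(M)\le2\bd(M)^2+1$, and a matrix form of this would give a quadratic bound. Our proof avoids branch-depth. It observes that each step which helps to separate two sides of a matroid becomes unnecessary after contracting a side, or after deleting a side. One of these two choices saves at least half of the steps, and both are available in every representation.

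\paragraph{Dependence on the representation.}
The factor two cannot be replaced by any constant below $3/2$.

\begin{theorem}\label{thm:gap}
For every $L\ge1$ there is an integer $q_L$ such that over every field with more than $q_L$ elements there are matrices $\A$ and $\B$ with $M(\A)=M(\B)$ and
\[
\csdsd(\A)\ \ge\ \frac{3^{L+1}-1}{2},\qquad \csdsd(\B)\ \le\ 3^L+L .
\]
\end{theorem}

For $L=2$ the bounds are $13$ and $11$. Thus $\csdsd(\A)\ne\csdsd(M(\A))$, and the matrix measure is not a matroid invariant even when the field is fixed. The example is built from a classical ambiguity, which also underlies the Fano example of~\cite{BHJP}: the ranks of unions of three coplanar lines do not reveal whether the lines are concurrent. Three concurrent lines can be separated in two operations, while the sides of a triangle need three.

\paragraph{Closure properties.}
In~\cite{BKP} it is shown that an $\FF$-representable matroid of branch-depth $k$ is a minor of an $\FF$-representable matroid of cd-depth at most $2k(4^k-1)+1$. We prove the following for arbitrary matroids.

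\begin{theorem}\label{thm:closure}
Every matroid of branch-depth $k\ge1$ is a minor of a matroid $N$ with
\[
\cdd(N)\le k^2\bigl(3+\lceil\log_2k\rceil\bigr)+1 .
\]
\end{theorem}

Branch-depth is minor-monotone and is at most the cd-depth~\cite{DKO}. We therefore obtain the statement conjectured in~\cite{BKP}.

\begin{corollary}
A class of matroids has bounded branch-depth if and only if it is contained in the minor closure of a class of bounded cd-depth.
\end{corollary}

The three theorems are proved in Sections~\ref{sec:upper}, \ref{sec:gap} and~\ref{sec:closure}, respectively.

\section{Comparing the depth of matrices and matroids}\label{sec:upper}

\subsection{Minor-monotonicity and adjacency}

For matroids, part (a) of the next lemma appears in~\cite{BHJP,BHKP}. We repeat the argument because we need it for subspaces too.

\begin{lemma}\label{lem:basic}
Let $K$ be a matroid or a subspace.
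\begin{enumerate}[(a)]
\item If $H$ is a minor of $K$, then $t(H)\le t(K)$.
\item If $K'$ is adjacent to $K$, then $t(K)\le t(K')+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying the same deletions and contractions to two adjacent matroids, or to two adjacent subspaces, gives results that are equal or adjacent.

(a) We use induction on $t(K)+|E(K)|$. The components of $H$ are minors of $K$, so we may assume that $H$ is connected and has at least two elements. If $K$ is disconnected, then $H$ is a minor of one of its components, and induction applies. Otherwise take $K'$ adjacent to $K$ with $t(K')=t(K)-1$. The minor $H'$ of $K'$ corresponding to $H$ is equal or adjacent to $H$. Hence $t(H)\le t(H')+1\le t(K')+1=t(K)$.

(b) Let $H$ be a component of $K$. The restriction $H'$ of $K'$ to the ground set of $H$ is equal or adjacent to $H$. So $t(H)\le t(H')+1\le t(K')+1$ by Definition~\ref{def:depth} and (a).
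\end{proof}

In particular, $t(U)\le\dim U$ for every subspace $U$, since the zero space has $t=0$.

\subsection{The factor two}

The following lemma is a two-sided version of \cite[Lemma~5.3]{BHJP}, where only projections occur.

\begin{lemma}\label{lem:split}
Let $M$ be a matroid with at least two elements. There are a partition $(X,Y)$ of $E(M)$ into nonempty sets and integers $a,b\ge0$ such that $\lambda_M(X)\le a+b\le t(M)$ and
\[
\max\{t(M.X),\,t(M.Y)\}\le t(M)-a,\qquad \max\{t(M|X),\,t(M|Y)\}\le t(M)-b .
\]
\end{lemma}

\begin{proof}
Take an optimal sequence $M_0,\dots,M_\ell$ for $M$, and a partition $(X,Y)$ into nonempty sets with $\lambda_{M_\ell}(X)=0$. In each step, the two consecutive matroids are $N\setminus f$ and $N/f$ in some order. Contracting $f$ lowers the rank of a set $Z\subseteq E(M)$ by one if $f\in\cl_N(Z)$, and leaves it unchanged otherwise. In particular it lowers the rank of $E(M)$. There are three cases.
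\begin{itemize}
\item If $f$ lies in both $\cl_N(X)$ and $\cl_N(Y)$, then the step changes $\lambda(X)$ by one. As $f$ is a loop of $N/X$ and of $N/Y$, the step does not change the contractions onto $X$ and $Y$. Let $a$ be the number of such steps.
\item If $f$ lies in neither closure, then the step changes $\lambda(X)$ by one, and it does not change the restrictions to $X$ and $Y$. Let $b$ be the number of such steps.
\item If $f$ lies in exactly one of the closures, then $\lambda(X)$ does not change.
\end{itemize}
Hence $\lambda_M(X)\le a+b\le\ell\le t(M)$. In the sequence $M_0.X,\dots,M_\ell.X$, consecutive members are equal or adjacent, and they are equal at least $a$ times. By Lemma~\ref{lem:basic},
\[
t(M.X)\le \ell-a+t(M_\ell.X)\le\ell-a+t(M_\ell)=t(M)-a .
\]
The other three inequalities follow in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $U$ be the row space of $\A$. Adjacent subspaces represent adjacent matroids, and $U$ and $M$ have corresponding components. Thus $t(M)\le t(U)$.

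We prove $t(U)\le\max\{0,2t(M)-1\}$ by induction on $|E|$, the case $|E|\le1$ being trivial. Take $X,Y,a,b$ from Lemma~\ref{lem:split} and put $\lambda=\lambda_M(X)$. We have
\[
U.X\oplus U.Y\ \subseteq\ U\ \subseteq\ U|X\oplus U|Y,
\]
and both inclusions have codimension $\lambda$. Let $(U_1,U_2)$ be $(U.X,U.Y)$ if $a\ge b$, and $(U|X,U|Y)$ otherwise. Then $U_1\oplus U_2$ has distance $\lambda$ from $U$. Since $\max\{a,b\}\ge\lambda/2$, we also have $t(M(U_i))\le t(M)-\lambda/2$ for $i=1,2$. Lemma~\ref{lem:basic}(b) and induction give
\[
t(U)\le\lambda+\max\{t(U_1),t(U_2)\}\le\lambda+\max\{0,\,2t(M)-\lambda-1\}=\max\{\lambda,\,2t(M)-1\}.
\]
As $\lambda\le t(M)$, the right-hand side is at most $\max\{0,2t(M)-1\}$.
\end{proof}

\section{Dependence on the representation}\label{sec:gap}

In this section we prove Theorem~\ref{thm:gap}. Fix $L\ge1$.

\subsection{Two representations of one matroid}

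Let $\Gamma$ be the Hamming graph on $\{0,1,2\}^L$, in which two words are adjacent if they differ in exactly one coordinate. It has $3^L$ vertices and $L3^L$ edges. A \emph{triangle in direction $i$} is a set of three words that agree outside coordinate $i$. Every edge lies in one triangle, and every vertex lies in $L$ triangles.

For each triangle $\tau$ take a three-dimensional space $P_\tau$ over $\FF$, and three distinct two-dimensional subspaces $V_{\tau,u}\subseteq P_\tau$ indexed by $u\in\tau$. We consider two ways to choose them.
\begin{enumerate}[(A)]
\item The space $P_\tau$ has a basis $b_{uv},b_{uw},b_{vw}$ indexed by the edges of $\tau=\{u,v,w\}$, and $V_{\tau,u}$ is spanned by $b_{uv}$ and $b_{uw}$.
\item The three subspaces contain a common nonzero vector $p_\tau$.
\end{enumerate}
Inside $\bigoplus_\tau P_\tau$, put $V_u=\bigoplus_{\tau\ni u}V_{\tau,u}$, a space of dimension $2L$. For both choices, every vertex set $W$ satisfies
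\begin{equation}\label{eq:dims}
\dim\sum_{u\in W}V_u=\sum_\tau\min\{3,\ 2|\tau\cap W|\}.
\end{equation}

Let $E$ be the disjoint union of sets $E_u$ of size $6L$, one for each vertex $u$. We place the elements of $E_u$ generically in $V_u$, which is a standard construction (see Lovász~\cite{Lovasz}). Put $q_L=|E|\,2^{|E|}$.

\begin{lemma}\label{lem:generic}
If $|\FF|>q_L$, then there are matrices $\A$ and $\B$, for the choices (A) and (B) respectively, such that $M(\A)=M(\B)$ and, in each of them, any $2L$ columns indexed by elements of $E_u$ form a basis of $V_u$.
\end{lemma}

\begin{proof}
Call $I\subseteq E$ \emph{feasible} if every $J\subseteq I$ satisfies $|J|\le\dim\sum_{u:\,E_u\cap J\ne\emptyset}V_u$. By~\eqref{eq:dims}, the feasible sets are the same for (A) and (B).

Fix one of the two choices, and assign to each $e\in E_u$ a vector of $V_u$. A set that is not feasible is dependent under every assignment. A feasible set is independent under some assignment, by Rado's theorem~\cite{Rado}: a finite family of sets of vectors has linearly independent representatives if, for every $j$, any $j$ of the sets together span dimension at least $j$. So for each feasible $I$, some $|I|\times|I|$ determinant in the columns $I$ is a nonzero polynomial in the coordinates of the assignment. The product of these polynomials has degree at most $q_L$, and so it does not vanish at some point over $\FF$. At this point the independent sets are exactly the feasible ones. Every $2L$-element subset of $E_u$ is feasible.
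\end{proof}

\subsection{The shallow representation}

\begin{lemma}\label{lem:shallow}
$t(\B)\le 3^L-1+L$.
\end{lemma}

\begin{proof}
An \emph{$m$-subcube} is a set $Q$ of words obtained by fixing the first $L-m$ coordinates. Let $\B_Q$ consist of the columns in $\bigcup_{u\in Q}E_u$, taken modulo the vectors $p_\tau$ with $|\tau\cap Q|=1$. We show by induction on $m$ that $t(\B_Q)\le3^m-1+L$. The case $m=L$ is the lemma. For $m=0$, the matrix $\B_Q$ has rank $L$.

For $m\ge1$, split $Q$ into $(m-1)$-subcubes $Q_0,Q_1,Q_2$. Exactly $3^{m-1}$ triangles meet all three of them, and every other triangle meets at most one. Factor out $p_\tau$ for these $3^{m-1}$ triangles, and call the resulting matrix $\B'$. This takes $3^{m-1}$ steps. The restriction of $\B'$ to the columns of $Q_i$ has the same row space as $\B_{Q_i}$.

Each of the $3^{m-1}$ triangles contributes $2$ to the rank of $\B'$, and $1$ to the rank of each $\B_{Q_i}$. Every other triangle contributes equally to the rank of $\B'$ and to the sum of the ranks of the $\B_{Q_i}$. So the row space of $\B'$ has codimension $3^{m-1}$ in the direct sum of the row spaces of the $\B_{Q_i}$. By Lemma~\ref{lem:basic}(b),
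\[
t(\B_Q)\le2\cdot3^{m-1}+\max_i t(\B_{Q_i})\le3^m-1+L.\qedhere
\]
\end{proof}

\subsection{The deep representation}

We follow one branch of an optimal recursion for $\A$ and count the operations spent on it. The first lemma selects the branch.

\begin{lemma}\label{lem:branch}
Let $U\subseteq\FF^E$ with $E\ne\emptyset$, and let $n$ be any real function on the subsets of $E$. There are a partition $(Y_1,\dots,Y_h)$ of $E$ and subspaces $U_j\subseteq\FF^{Y_j}$ such that
\begin{enumerate}[(i)]
\item $|Y_h|=1$, and $n(Y_j)\le n(Y_{j+1}\cup\dots\cup Y_h)$ for all $j<h$;
\item the distance from $U$ to $U_1\oplus\dots\oplus U_h$ is at most $t(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|E|=1$, take $h=1$. Otherwise an optimal sequence for $U$, of length $\ell$, ends in a space $U_1\oplus U'$ on nonempty sets $Y_1$ and $E-Y_1$. We may name the two sides so that $n(Y_1)\le n(E-Y_1)$. Then $t(U')\le t(U)-\ell$. Apply induction to $U'$, keeping the summand $U_1$ unchanged.
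\end{proof}

For $Y\subseteq E$, let $n(Y)$ be the number of vertices $u$ with $|E_u\cap Y|>3L$. Given a partition $(Y_1,\dots,Y_h)$ of $E$, we say that $u$ has \emph{home} $j$ if $|E_u\cap Y_j|>3L$. A vertex has at most one home. An edge of $\Gamma$ is \emph{internal} if its two ends have a common home.

\begin{lemma}\label{lem:distance}
Let $(Y_1,\dots,Y_h)$ be a partition of $E$ and let $U_j\subseteq\FF^{Y_j}$. The distance from the row space $U$ of $\A$ to $U_1\oplus\dots\oplus U_h$ is at least the number of edges of $\Gamma$ that are not internal.
\end{lemma}

\begin{proof}
Extend scalars to the field $\FF(x_1,\dots,x_h)$ of rational functions. Let $\Delta$ be the diagonal matrix with entry $x_j$ at the positions in $Y_j$. For a subspace $W$ put
\[
\nu(W)=\dim(W+W\Delta)-\dim W .
\]
Enlarging $W$ by one dimension raises $\dim(W+W\Delta)$ by $0$, $1$ or $2$. So the values of $\nu$ on adjacent subspaces differ by at most one. Moreover $\nu(U_1\oplus\dots\oplus U_h)=0$. Hence the distance is at least $\nu(U)$.

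Let $a_e$ be the column of $\A$ indexed by $e$. Let $R$ be the span of the vectors $(a_e,\,x_ja_e)$, taken over all $j$ and all $e\in Y_j$. These are the columns of $\A$ stacked on top of $\A\Delta$, so $\dim R=\dim(U+U\Delta)$. The projection of $R$ to its first half has dimension $\dim U$. Therefore
\[
\nu(U)=\dim\{z:(0,z)\in R\}.
\]

If $u$ has home $j$, then $E_u\cap Y_j$ spans $V_u$, and so $(z,x_jz)\in R$ for all $z\in V_u$.

Suppose that $u$ has no home. We can divide the classes $Y_j$ into two groups, each containing at least $2L$ elements of $E_u$. Indeed, if one class contains at least $2L$ of them, it can form a group by itself. Otherwise we add classes to the first group until it has at least $2L$ elements of $E_u$, and it then has fewer than $4L$. Choose $2L$ elements of $E_u$ from each group. The corresponding $4L$ generators of $R$ lie in $V_u\times V_u$. They become independent when we substitute $x_j=0$ in the first group and $x_j=1$ in the second. Thus they were independent before the substitution, and $V_u\times V_u\subseteq R$.

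Now let $uv$ be an edge that is not internal, and recall that $b_{uv}\in V_u\cap V_v$. If $u$ or $v$ has no home, then $(0,b_{uv})\in R$. If they have homes $i\ne j$, then $R$ contains $(b_{uv},x_ib_{uv})-(b_{uv},x_jb_{uv})$, and again $(0,b_{uv})\in R$. The vectors $b_{uv}$ are linearly independent, which proves the lemma.
\end{proof}

It remains to count internal edges. Let $s(i)$ be the sum of the ternary digits of $i$, and put $\sigma(m)=\sum_{i=0}^{m-1}s(i)$. By the edge-isoperimetric theorem of Lindsey~\cite{Lindsey}, no set of $m$ vertices of $\Gamma$ induces more edges than the first $m$ words in lexicographic order. These words induce $\sigma(m)$ edges.

\begin{lemma}\label{lem:digits}
For every $m\ge1$ we have $\sigma(m)\le\sum_{i=m}^{2m-1}\lfloor\log_3i\rfloor$.
\end{lemma}

\begin{proof}
If $3^k\le m<3^{k+1}$, then the right-hand side equals $km+\max\{0,2m-3^{k+1}\}$. We prove by induction on $k$ that
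\begin{equation}\label{eq:digits}
\sigma(m)\le km+\max\{0,\,2m-3^{k+1}\}\qquad\text{for all }0\le m\le3^{k+1}.
\end{equation}
For $k=0$, both sides take the values $0,0,1,3$. Let $k\ge1$ and $q=3^k$. For $0\le x\le q$, induction gives $\sigma(x)\le(k-1)x+\max\{0,2x-q\}\le kx$, which settles the case $m\le q$. Since $\sigma(q)=kq$, we further have
\begin{align*}
\sigma(q+x)&=kq+x+\sigma(x)\le k(q+x)+\max\{0,2x-q\},\\
\sigma(2q+x)&=(2k+1)q+2x+\sigma(x)\le k(2q+x)+q+2x .
\end{align*}
These are the inequalities~\eqref{eq:digits} for $m=q+x$ and $m=2q+x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Take $\A$ and $\B$ from Lemma~\ref{lem:generic}. The bound for $\B$ is Lemma~\ref{lem:shallow}. Apply Lemma~\ref{lem:branch} to the row space of $\A$ and the function $n$ defined above. Put $n_j=n(Y_j)$ and $m_j=3^L-(n_1+\dots+n_j)$, with $m_0=3^L$.

A vertex counted by $n(Y_{j+1}\cup\dots\cup Y_h)$ has no home among $1,\dots,j$. Hence $n_j\le m_j$ for $j<h$. Also $n_h=0$, because $|Y_h|=1$. For every $j$ with $n_j\ge1$, Lemma~\ref{lem:digits} and the equality $m_j+n_j=m_{j-1}$ give
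\[
\sigma(n_j)\le\sum_{i=m_j}^{m_{j-1}-1}\lfloor\log_3i\rfloor .
\]
The ranges of these sums are disjoint subsets of $\{1,\dots,3^L-1\}$. So the number of internal edges is at most
\[
\sum_j\sigma(n_j)\le\sum_{i=1}^{3^L-1}\lfloor\log_3i\rfloor=\sum_{k=1}^{L-1}(3^L-3^k)=L3^L-\tfrac32(3^L-1).
\]
The graph $\Gamma$ has $L3^L$ edges, so Lemmas~\ref{lem:branch} and~\ref{lem:distance} yield $t(\A)\ge\frac32(3^L-1)$. That is, $\csdsd(\A)\ge(3^{L+1}-1)/2$.
\end{proof}

\section{Closure property of branch-depth}\label{sec:closure}

We now prove Theorem~\ref{thm:closure}. The difficulty with general matroids is that an extension of a minor need not come from an extension of the whole matroid. We therefore add elements only along separations of the whole matroid. This lets us prescribe the minor obtained on one side of the separation, but not on the other. We arrange that the uncontrolled side contains only a few parts of the decomposition.

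\subsection{Enlargements}

\begin{definition}
Let $N$ be a matroid, $Z\subseteq E(N)$ and $O=E(N)-Z$. A matroid $N'$ is an \emph{enlargement of $N$ at $Z$} if $N$ is a minor of $N'$ (with the same element labels), $N'|O=N|O$ and $N'.O=N.O$.
\end{definition}

The notion is invariant under duality. Every such $N'$ has the following properties, directly from the definition.
\begin{enumerate}[(E1)]
\item For $W\subseteq O$ we have $N'|W=N|W$ and $N'.W=N.W$, and hence $\lambda_{N'}(W)=\lambda_N(W)$.
\item For disjoint $C,D\subseteq O$, the matroid $N'/C\setminus D$ is an enlargement of $N/C\setminus D$ at $Z$.
\item $N'$ is an enlargement of $N$ at every superset of $Z$ in $E(N)$. Any enlargement of $N'$ at a set disjoint from $O$ is an enlargement of $N$ at $Z$.
\end{enumerate}

The next construction is known. It is obtained in \cite[Section~6]{BHJP} by iterating an extension of Geelen, Gerards and Whittle~\cite{GGW}.

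\begin{lemma}\label{lem:guts}
Let $(Y,Y')$ be a partition of $E(N)$. There is a matroid $N_1$ on $E(N)\cup G$, where $G$ is a set of $\lambda_N(Y)$ new elements, such that $N_1\setminus G=N$ and $N_1/G=N.Y\oplus N.Y'$. It is an enlargement of $N$ both at $Y$ and at $Y'$.
\end{lemma}

\begin{proof}
Let $Q=N.Y\oplus N.Y'$, so that $\rnk(N)-\rnk(Q)=\lambda_N(Y)$. By submodularity, adding an element to a set raises its rank in $Q$ by no more than in $N$. This condition says that $Q$ is a quotient of $N$, and it implies that $N=N_1\setminus G$ and $Q=N_1/G$ for some $N_1$ with $|G|=\rnk(N)-\rnk(Q)$; see \cite[Section~7.3]{Oxley}. Finally, $N_1|Y=N|Y$ and $N_1.Y=Q.Y=N.Y$, and the same holds for $Y'$.
\end{proof}

From now on $M$ is a fixed matroid. We need a version of cd-depth that allows enlargements and holds in all surroundings of a given minor.

\begin{definition}
Let $\emptyset\ne Z\subseteq E(M)$. A matroid $N$ is a \emph{host} for $Z$ if $Z\subseteq E(N)$ and $\lambda_N(Y)=\lambda_M(Y)$ for all $Y\subseteq Z$. A matroid $K$ on $Z$ is \emph{admissible} if it is a minor of a host for $Z$.

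For such $K$, let $\gamma(K)$ be the least integer $g$ with the following property. Whenever $N$ is a host for $Z$ and $K=N/C\setminus D$, some enlargement $N'$ of $N$ at $Z$ satisfies $\cdd(N'/C\setminus D)\le g$. Let $\gamma(Z)$ be the maximum of $\gamma(K)$ over all admissible $K$ on $Z$.
\end{definition}

Taking $N'=N$ shows that $\gamma(K)\le\cdd(K)$. In particular $\gamma(Z)=1$ when $|Z|=1$. A host for $Z$ is a host for its nonempty subsets, so nonempty minors of admissible matroids are admissible. The dual of a host is a host, and cd-depth is self-dual, so $\gamma(K^*)=\gamma(K)$.

\begin{lemma}\label{lem:glue}
Let $N$ be a host for each of two disjoint sets $Z_1$ and $Z_2$. Suppose that $N/C\setminus D=K_1\oplus K_2$, where $E(K_i)=Z_i$. Then $N$ has an enlargement $N'$ at $Z_1\cup Z_2$ with
\[
\cdd(N'/C\setminus D)\le\max\{\gamma(K_1),\gamma(K_2)\}.
\]
In particular, $\gamma(K_1\oplus K_2)\le\max\{\gamma(K_1),\gamma(K_2)\}$ whenever $K_1\oplus K_2$ is admissible.
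\end{lemma}

\begin{proof}
We have $K_1=N/(C\cup Z_2)\setminus D$. So $N$ has an enlargement $N_1$ at $Z_1$ such that $K_1'=N_1/(C\cup Z_2)\setminus D$ has cd-depth at most $\gamma(K_1)$. By (E2) and (E1), the set $Z_2$ has connectivity $0$ in $N_1/C\setminus D$, and the restriction to it is still $K_2$. Hence $N_1/C\setminus D=K_1'\oplus K_2$.

By (E1), $N_1$ is a host for $Z_2$, and $K_2=N_1/(C\cup E(K_1'))\setminus D$. The same argument gives an enlargement $N'$ of $N_1$ at $Z_2$ with $N'/C\setminus D=K_1'\oplus K_2'$ and $\cdd(K_2')\le\gamma(K_2)$. By (E3), $N'$ is an enlargement of $N$ at $Z_1\cup Z_2$.
\end{proof}

\begin{lemma}\label{lem:peel}
Let $K$ be an admissible matroid on $Z$, let $\emptyset\ne Y\subsetneq Z$, and let $K'$ be either of $K/Y$ and $K\setminus Y$. Then
\[
\gamma(K)\le\lambda_M(Y)+\max\{\gamma(K'),\gamma(Y)\}.
\]
\end{lemma}

\begin{proof}
By duality we may assume that $K'=K/Y$. Let $N$ be a host for $Z$ with $K=N/C\setminus D$. Apply Lemma~\ref{lem:guts} to the partition $(Y,E(N)-Y)$ to obtain $N_1$ and $G$, where $|G|=\lambda_N(Y)=\lambda_M(Y)$. Since $N_1$ is an enlargement at both sides of this partition, (E1) shows that it is a host for $Z-Y$ and a host for $Y$. Furthermore,
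\[
N_1/(C\cup G)\setminus D=K/Y\oplus N.Y,
\]
and $N.Y$ is an admissible matroid on $Y$. Lemma~\ref{lem:glue} gives an enlargement $N'$ of $N_1$ at $Z$ with
\[
\cdd\bigl(N'/(C\cup G)\setminus D\bigr)\le\max\{\gamma(K/Y),\gamma(Y)\}.
\]
By (E3), $N'$ is an enlargement of $N$ at $Z$. Every matroid $H$ and element $e$ satisfy $\cdd(H)\le\cdd(H/e)+1$, as is seen by applying Definition~\ref{def:depth} to the component of $e$. Using this for each element of $G$ gives the required bound on $\cdd(N'/C\setminus D)$.
\end{proof}

\subsection{Separating the parts of a decomposition}

\begin{lemma}\label{lem:few}
Let $K$ be a matroid whose ground set is partitioned into nonempty parts, and suppose that $\lambda_K(X)\le k$ for every union $X$ of parts. There are disjoint unions of parts $P$ and $R$, containing at most $2k$ parts in total and missing at least one part, such that $K/P\setminus R$ is the direct sum of its restrictions to the remaining parts.
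\end{lemma}

\begin{proof}
For disjoint sets $P,R,Y\subseteq E(K)$ we have
\[
\lambda_{K/P\setminus R}(Y)=\rnk_K(P\cup Y)-\rnk_K(P)+\rnk_K(E(K)-R-Y)-\rnk_K(E(K)-R).
\]
Adding the same identity with $P$ and $R$ exchanged gives
\[
\lambda_{K/P\setminus R}(Y)+\lambda_{K/R\setminus P}(Y)=\bigl(\lambda_K(P\cup Y)-\lambda_K(P)\bigr)+\bigl(\lambda_K(R\cup Y)-\lambda_K(R)\bigr).
\]
Start with $P=R=\emptyset$. If a remaining part $Y$ has $\lambda_{K/P\setminus R}(Y)>0$, then one of the two brackets is positive. So we can add $Y$ to $P$ or to $R$ and increase $\lambda_K(P)+\lambda_K(R)$. This sum never exceeds $2k$, so the process stops after at most $2k$ steps. It never takes the last part, whose connectivity is $0$. When it stops, every remaining part has connectivity $0$ in $K/P\setminus R$.
\end{proof}

\begin{lemma}\label{lem:node}
Let $k\ge1$, and let $Z\subseteq E(M)$ be partitioned into nonempty parts $Z_1,\dots,Z_n$ such that $\lambda_M(X)\le k$ for every union $X$ of parts. Then
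\[
\gamma(Z)\le k\bigl(3+\lceil\log_2k\rceil\bigr)+\max_i\gamma(Z_i).
\]
\end{lemma}

\begin{proof}
Put $\beta=\max_i\gamma(Z_i)$. Every union $X$ of $m\ge1$ parts satisfies
\begin{equation}\label{eq:halve}
\gamma(X)\le\beta+k\lceil\log_2m\rceil .
\end{equation}
This is clear for $m=1$. For $m\ge2$ it follows by induction from Lemma~\ref{lem:peel}, with $Y$ a union of $\lfloor m/2\rfloor$ of the parts.

Let $K$ be admissible on $Z$. As $K$ is a minor of a host, $\lambda_K(X)\le k$ for every union $X$ of parts. Take $P$ and $R$ from Lemma~\ref{lem:few}. Repeated use of Lemma~\ref{lem:glue} gives $\gamma(K/P\setminus R)\le\beta$. Now apply Lemma~\ref{lem:peel} to $K$ and $P$, and then to $K/P$ and $R$, omitting a step if its set is empty. Together with~\eqref{eq:halve}, this gives
\[
\gamma(K)\le2k+\beta+k\lceil\log_2(2k)\rceil=\beta+k\bigl(3+\lceil\log_2k\rceil\bigr).\qedhere
\]
\end{proof}

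\begin{proof}[Proof of Theorem~\ref{thm:closure}]
Let $\bd(M)=k$, and take a tree as in Definition~\ref{def:bd}. Root it at an inner node that is within distance $k$ of every leaf. For a node $v$, let $Z_v$ be the set of leaves below $v$. If $v$ is a leaf, then $\gamma(Z_v)=1$. If $v$ is an inner node, then Lemma~\ref{lem:node} applies to the partition of $Z_v$ given by the children of $v$. There are at most $k$ inner nodes on any path from the root to a leaf, so
\[
\gamma(E(M))\le1+k^2\bigl(3+\lceil\log_2k\rceil\bigr).
\]
The matroid $M$ is a host for $E(M)$. The definition of $\gamma(M)$, with $C=D=\emptyset$, therefore provides a matroid of at most this cd-depth that has $M$ as a minor.
\end{proof}

\section{Summary and Open Problems}

Together with~\cite{BHJP}, our results show that exactly one of the eight recursive depth measures depends on the representation, and that it varies by a factor less than two. We have also shown that, for all matroids, bounded branch-depth is the minor closure of bounded cd-depth.

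We have not found the optimal constant in Theorem~\ref{thm:upper}. Theorem~\ref{thm:gap} places it between $3/2$ and $2$.

\begin{problem}
What is the supremum of $\csdsd(\A)/\csdsd(M(\A))$ over all matrices $\A$?
\end{problem}

Our examples need large fields, and finitely many finite fields are not covered. Binary and ternary matroids are uniquely representable over $\mathrm{GF}(2)$ and $\mathrm{GF}(3)$, respectively. A counterexample over these fields cannot come from comparing two representations over the same field.

\begin{problem}
Does every binary matrix $\A$ satisfy $\csdsd(\A)=\csdsd(M(\A))$?
\end{problem}

Finally, we do not know whether the logarithmic factor in Theorem~\ref{thm:closure} is needed. It enters only through~\eqref{eq:halve}. By the quadratic bound of~\cite{BHKP}, a positive answer to the following question would remove it.

\begin{problem}
Is every matroid $M$ a minor of a matroid of cd-depth $O(\csdsd(M))$?
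\end{problem}

\begin{thebibliography}{99}

\bibitem{BHJP}
J.~Balabán, P.~Hliněný, J.~Jedelský and K.~Pekárková.
Measuring depth of matroids. arXiv preprint, April 2026.

\bibitem{BHKP}
M.~Briański, P.~Hliněný, D.~Kráľ and K.~Pekárková.
Manuscript; cited here as reported in~\cite{BHJP}.

\bibitem{BKKPS}
M.~Briański, M.~Koutecký, D.~Kráľ, K.~Pekárková and F.~Schröder.
Characterization of matrices with bounded Graver bases and depth parameters and applications to integer programming. arXiv:2202.05299.

\bibitem{BKL}
M.~Briański, D.~Kráľ and A.~Lamaison.
Closure property of contraction-depth of matroids. arXiv:2311.01945.

\bibitem{BKP}
M.~Briański, D.~Kráľ and K.~Pekárková.
Branch-depth is minor closure of contraction-deletion-depth. arXiv:2402.16215.

\bibitem{CCKKP}
T.~F.~N. Chan, J.~W. Cooper, M.~Koutecký, D.~Kráľ and K.~Pekárková.
Matrices of optimal tree-depth and a row-invariant parameterized algorithm for integer programming. arXiv:1907.06688.

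\bibitem{DKO}
M.~DeVos, O.~Kwon and S.~Oum.
Branch-depth: generalizing tree-depth of graphs. \emph{European J. Combin.} 90 (2020), 103186.

\bibitem{GGW}
J.~Geelen, B.~Gerards and G.~Whittle.
Matroid $T$-connectivity. \emph{SIAM J. Discrete Math.} 20 (2006), 588--596.

\bibitem{KKLM}
F.~Kardoš, D.~Kráľ, A.~Liebenau and L.~Mach.
First order convergence of matroids. \emph{European J. Combin.} 59 (2017), 150--168.

\bibitem{Lindsey}
J.~H. Lindsey II.
Assignment of numbers to vertices. \emph{Amer. Math. Monthly} 71 (1964), 508--516.

\bibitem{Lovasz}
L.~Lovász.
Flats in matroids and geometric graphs. In \emph{Combinatorial Surveys}, Academic Press, 1977, 45--86.

\bibitem{Oxley}
J.~Oxley.
\emph{Matroid Theory}, second edition. Oxford University Press, 2011.

\bibitem{Rado}
R.~Rado.
A theorem on independence relations. \emph{Quart. J. Math.} 13 (1942), 83--89.

\end{thebibliography}

\end{document}
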